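\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Orthonormal Strichartz estimates by level sets]{Orthonormal Strichartz estimates on compact manifolds: a level set proof in the non-sharp region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the orthonormal Strichartz estimates of Ji--Xu--Zhang \cite{JXZ} for the wave, Klein--Gordon and fractional Schr\"odinger equations on compact manifolds in the non-sharp admissible region. Starting from the frequency-localized dispersive estimate, we bound the level sets of the density and add them up. No interpolation theorem, Schatten duality or earlier Strichartz estimate is used. One endpoint case of the statement in \cite{JXZ} is false on every compact manifold. We show that the Lorentz norm $\ell^{\beta,1}$ is the exact substitute in that case, and we prove all the other cases. In the supercritical region the argument also reaches the exponent $\beta=p/2$, which was left open in \cite{JXZ}.
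\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge1$, and let $\Delta\ge0$ be its Laplacian. We study the flow $e^{itP}$ for the following operators, and attach two parameters $\alpha,\sigma$ to each.
\begin{itemize}
\item \emph{Fractional Schr\"odinger:} $P=\Delta^{\alpha/2}$ with $\alpha\in(0,\infty)\setminus\{1\}$, and $\sigma=\frac d2$.
\item \emph{Wave and Klein--Gordon:} $P=\sqrt{\Delta+m^2}$ with $m\ge0$ and $d\ge2$. Here $\alpha=1$ and $\sigma=\frac{d-1}2$.
\end{itemize}
Fix a bounded interval $I$ of positive length. The question is for which exponents the inequality
\begin{equation}\label{eq:str}
\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\lesssim\|\nu\|_{\ell^\beta}
\end{equation}
holds for every orthonormal system $(f_j)_j$ in $H^s(M)$ and every complex sequence $\nu=(\nu_j)_j$. The relevant pairs $(p,q)$ fall into two regions.

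\begin{defi}
Let $2<p,q<\infty$ satisfy the \emph{non-sharp admissibility} condition
\begin{equation}\label{eq:nonsharp}
\frac1p+\frac\sigma q<\frac\sigma2 .
\end{equation}
We call $(p,q)$ \emph{subcritical} if $\frac{2\sigma-1}p<\frac{2\sigma}q$, and \emph{supercritical} if $\frac{2\sigma-1}p>\frac{2\sigma}q$.
\end{defi}

In the $(1/q,1/p)$-plane these are the interiors of the triangle $OA_\sigma B$ and of the quadrilateral $OA_\sigma C_\sigma D$ of \cite{JXZ}, where $O$ is the origin and
\[
A_\sigma=\Big(\frac{2\sigma-1}{4\sigma+2},\frac\sigma{2\sigma+1}\Big),\quad B=\Big(\frac12,0\Big),\quad C_\sigma=\Big(\frac{\sigma-1}{2\sigma},\frac12\Big),\quad D=\Big(0,\frac12\Big).
\]
Since $2\sigma$ is a positive integer, supercritical pairs exist only when $\sigma\ge1$. The thresholds for $s$ and $\beta$ are expressed through
\begin{equation}\label{eq:exps}
\kappa=\min\{\alpha,1\},\qquad \gamma=\frac d2-\frac dq-\frac\kappa p,\qquad \frac1{\beta_\sigma}=\frac1{\sigma p}+\frac2q .
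\end{equation}
Condition \eqref{eq:nonsharp} gives $\gamma>0$ and $\beta_\sigma>1$. Moreover $\beta_\sigma<p/2$ for subcritical pairs, and $\beta_\sigma>p/2$ for supercritical pairs.

\vskip2mm
\noindent\textbf{Notations.} Implicit constants depend only on $M$, $P$, $I$ and the exponents. We put $\langle D\rangle=(1+\Delta)^{1/2}$ and $\|f\|_{H^s}=\|\langle D\rangle^sf\|_{L^2}$. The measure of a set $E$ is $|E|$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. If $(\nu_j^*)_{j\ge1}$ is the non-increasing rearrangement of $(|\nu_j|)_j$, then $\|\nu\|_{\ell^{\beta,1}}=\sum_jj^{1/\beta-1}\nu_j^*$.

\subsection{Some known results}
On $\mathbb R^d$, estimates of the form \eqref{eq:str} were discovered by Frank--Lewin--Lieb--Seiringer \cite{FLLS} and extended by Frank--Sabin \cite{FS}. The non-sharp region was treated by Bez--Hong--Lee--Nakamura--Sawano \cite{BHLNS} and Bez--Lee--Nakamura \cite{BLN}. Hadama--Toyoshima \cite{HT} recently proved the restricted-type estimate at $A_\sigma$, for $\sigma>\frac12$, in the abstract setting of Keel--Tao \cite{KT}. For the Euclidean Schr\"odinger flow, the supercritical exponent $\beta=p/2$ is due to Feng--Lee--Lee \cite{FLL} and Gong \cite{Gong1,Gong2}. The remaining boundary cases are settled in \cite{GHT}.

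On compact manifolds, the regularity $\gamma$ is that of the single-function estimates of Kapitanski \cite{Kap}, Burq--G\'erard--Tzvetkov \cite{BGT}, Dinh \cite{Dinh} and Cacciafesta--Danesi--Meng \cite{CDM}. Wang--Zhang--Zhang \cite{WZZ} proved \eqref{eq:str} for $s>\gamma$ on the sharp line, where \eqref{eq:nonsharp} becomes an equality. The main results of Ji--Xu--Zhang \cite[Theorems 1.9 and 1.13]{JXZ} assert \eqref{eq:str} for all $s\ge\gamma$, with $\beta\le\beta_\sigma$ for subcritical pairs and $\beta<p/2$ for supercritical pairs.

\subsection{Main results}
We prove these assertions in every case in which they are true. There is exactly one case in which they are not.

\begin{thm}[Fractional Schr\"odinger]\label{thm:S}
Let $d\ge1$, $P=\Delta^{\alpha/2}$ with $\alpha\in(0,\infty)\setminus\{1\}$, and $s\ge\gamma$.\\
{\rm(I)} If $(p,q)$ is subcritical, then \eqref{eq:str} holds for all $\beta\le\beta_{d/2}$, except when $\alpha>1$, $s=\gamma$ and $\beta=\beta_{d/2}$ hold simultaneously.\\
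{\rm(II)} If $d\ge2$ and $(p,q)$ is supercritical, then \eqref{eq:str} holds for all $\beta\le p/2$.
\end{thm}

\begin{thm}[Wave and Klein--Gordon]\label{thm:W}
Let $d\ge2$, $P=\sqrt{\Delta+m^2}$ with $m\ge0$, and $s\ge\gamma$.\\
{\rm(I)} If $(p,q)$ is subcritical, then \eqref{eq:str} holds for all $\beta\le\beta_{(d-1)/2}$.\\
{\rm(II)} If $d\ge3$ and $(p,q)$ is supercritical, then \eqref{eq:str} holds for all $\beta\le p/2$.
\end{thm}

\begin{thm}[The exceptional case]\label{thm:E}
Let $P=\Delta^{\alpha/2}$ with $\alpha>1$, let $(p,q)$ be subcritical, and let $\beta=\beta_{d/2}$. For every non-negative non-increasing sequence $\nu$,
\begin{equation}\label{eq:lorentz}
\sup_{(f_j)_j}\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x(I\times M)}\approx\|\nu\|_{\ell^{\beta,1}},
\end{equation}
where the supremum runs over orthonormal systems in $H^\gamma(M)$. In particular, \eqref{eq:str} fails for $s=\gamma$ and $\beta=\beta_{d/2}$ on every $M$.
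\end{thm}

\begin{rem}
The case excluded from Theorem \ref{thm:S}(I) is claimed in \cite[Theorem 1.9(I)]{JXZ}, so that statement needs the correction given by Theorem \ref{thm:E}. The counterexample uses only Weyl's law. It is the construction applied to the segment $OA_{d/2}$ in \cite[Example 3.11]{JXZ}, which turns out to work in the whole triangle.
\end{rem}

\begin{rem}
The inclusion of $\beta=p/2$ in parts (II) answers the question in \cite[Remark 3.13]{JXZ}. At $s=\gamma$ this exponent is optimal for the wave and Klein--Gordon flows on any $M$, and for $\alpha>1$ on spheres; see \cite[Appendix A]{JXZ}.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:level} contains a level set estimate for frequency-localized densities and a lemma on sums of indicator functions. Section \ref{sec:proof} deduces the upper bounds for all the equations at once, and then compares the argument with earlier ones. The appendix proves the lower bound in \eqref{eq:lorentz}.

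\section{Level sets of localized densities}\label{sec:level}

\subsection{Dispersive estimate and Bessel families}
The upper bounds rest on one quoted result. It is \cite[Lemma 2.5]{BGT} and \cite[(3.8)]{Dinh} in the fractional Schr\"odinger case, and \cite[Proposition 3]{CDM} in the wave and Klein--Gordon case. See also \cite[Chapter 4]{Sogge}.

\begin{lem}[Dispersive estimate]\label{lem:disp}
For each $\varphi\in C_0^\infty((0,\infty))$ there is $t_0>0$ such that, for $N\ge1$ and $|t|\le t_0N^{1-\alpha}$,
\[
\|e^{itP}\varphi(N^{-1}\sqrt\Delta)\|_{L^1(M)\to L^\infty(M)}\lesssim_\varphi N^d(1+N^\alpha|t|)^{-\sigma}.
\]
\end{lem}

From now on $N\in\{1,2,4,\dots\}$, and $\Pi_N$ is the spectral projection of $\langle D\rangle$ onto $[N,2N)$. Fix $\varphi\in C_0^\infty((0,\infty))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[\frac12,2]$. Put $\Phi_1=\Pi_1$, and $\Phi_N=\varphi(N^{-1}\sqrt\Delta)$ for $N\ge2$. Then $\Phi_N\Pi_N=\Pi_N$. By Lemma \ref{lem:disp}, applied to $\varphi^2$, the smooth kernel $K_N$ of $e^{itP}\Phi_N^2$ satisfies
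\begin{equation}\label{eq:kernel}
|K_N(t,x,y)|\lesssim N^d(1+N^\alpha|t|)^{-\sigma},\qquad |t|\le t_0N^{\kappa-\alpha}.
\end{equation}
For $N=1$ this is trivial, since only finitely many eigenfunctions occur.

A finite family $(g_j)_j$ in a Hilbert space is a \emph{Bessel family} if $\sum_j|\langle h,g_j\rangle|^2\le\|h\|^2$ for all $h$. Finite orthonormal systems are Bessel families, and so are their subfamilies and their images under a contraction. If $G$ is a Hilbert--Schmidt operator and $(e_k)_k$ is an orthonormal basis, then
\begin{equation}\label{eq:bessel}
\sum_j\|Gg_j\|^2=\sum_k\sum_j|\langle g_j,G^*e_k\rangle|^2\le\|G\|_{\HS}^2 .
\end{equation}

\subsection{Level set estimate}
The next proposition limits the time during which a density can stay high on a set of given volume.

\begin{prop}\label{prop:level}
Let $n>0$, and let $(g_j)_j$ be a Bessel family in $\Pi_NL^2(M)$ with $\sum_j\|g_j\|^2\le n$. For $\la,\mu>0$ define
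\begin{gather*}
\rho(t,x)=N^{-d}\sum_j|e^{itP}g_j(x)|^2,\\
\Theta(\la,\mu)=\big\{t\in I:\ \mu<N^d\,|\{x:\rho(t,x)>\la\}|\le2\mu\big\}.
\end{gather*}
Then $\Theta(\la,\mu)$ is empty unless $\la\le\Lambda$ and $\la\mu\le n$, where $\Lambda$ depends only on $M$. For $0<\eps<1$,
\begin{equation}\label{eq:sub}
|\Theta(\la,\mu)|\lesssim N^{-\kappa}n^{\frac1{2\sigma}}\,\la^{-\frac1\sigma}\Big(\frac{\la\mu}n\Big)^{\frac{1-\eps}{2\sigma}-1}.
\end{equation}
If $\sigma\ge1$ and $0<\eta<\frac1{2\sigma}$, then also, with $\bar\mu=\max\{1,\mu\}$,
\begin{equation}\label{eq:super}
|\Theta(\la,\mu)|\lesssim N^{-\kappa}n\,\la^{-1-\eta}\,\bar\mu^{\frac1\sigma-1-\eta}.
\end{equation}
\end{prop}

\begin{proof}
Test the Bessel property on the kernel of $e^{itP}\Phi_N$ at the point $x$. This gives $\rho(t,x)\le N^{-d}K_N(0,x,x)\lesssim1$. Also $N^d\int_M\rho(t,x)\,dx\le n$. The first assertion follows from these two bounds and Chebyshev's inequality.

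Cover $I$ by $O(N^{\alpha-\kappa})$ intervals of length $t_0N^{\kappa-\alpha}$. Fix one of them, $J$, and put
\[
\Omega=N^\alpha\big(\Theta(\la,\mu)\cap J\big),\qquad T=|\Omega|.
\]
It suffices to bound $T$ by the right sides of \eqref{eq:sub} and \eqref{eq:super} without the factor $N^{-\kappa}$. We may assume $T>0$.

Let $E=\{(t,x):t\in\Omega,\ \rho(N^{-\alpha}t,x)>\la\}$. Its slices $E_t$, $t\in\Omega$, have volume between $\mu N^{-d}$ and $2\mu N^{-d}$. Define $S:L^2(M)\to L^2(E)$ by
\[
Sg(t,x)=e^{iN^{-\alpha}tP}\Phi_Ng(x),
\]
and let $S=V|S|$ be its polar decomposition. Then $S^*S=V^*SS^*V$, and the functions $h_j=Vg_j$ form a Bessel family with $\sum_j\|h_j\|^2\le n$. For any splitting $SS^*=G_0+G_1$, the Cauchy--Schwarz inequality and \eqref{eq:bessel} give
\begin{equation}\label{eq:split}
\la\mu T\le\sum_j\|Sg_j\|^2=\sum_j\langle SS^*h_j,h_j\rangle\le n\|G_0\|+n^{1/2}\|G_1\|_{\HS}.
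\end{equation}

The kernel of $SS^*$ is $K_N(N^{-\alpha}(t-t'),x,y)$ restricted to $E\times E$. For fixed $t,t'\in\Omega$ it defines an operator $L^2(E_{t'})\to L^2(E_t)$ of norm at most $1$. By \eqref{eq:kernel}, the Hilbert--Schmidt norm of this operator, and hence also its norm, is $O(\mu(1+|t-t'|)^{-\sigma})$. Given $\tau>0$, let $G_0$ be the part of $SS^*$ with $|t-t'|\le\tau$, and let $G_1$ be the rest. Estimating $\|G_0\|$ by Young's inequality in $t$, we obtain from \eqref{eq:split}, for some constant $R$,
\begin{equation}\label{eq:basic}
\la\mu T\le Rn\int_0^\tau\min\{1,\mu(1+t)^{-\sigma}\}\,dt+R\mu(nQ)^{1/2},
\end{equation}
where
\[
Q=\int_\Omega\int_{\Omega\cap\{|t-t'|>\tau\}}|t-t'|^{-2\sigma}\,dt'\,dt .
\]
The two estimates come from two choices of $\tau$.

\smallskip
\noindent\emph{Proof of \eqref{eq:sub}.} Put $w=\la\mu/n$ and $\tau=wT/(2R)$. The first term on the right of \eqref{eq:basic} is at most $Rn\tau=\la\mu T/2$, so it can be absorbed. Since $2\sigma\ge1$, H\"older's inequality in $t'$ gives $Q\lesssim T^{1+\eps}\tau^{1-\eps-2\sigma}$. Therefore
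\[
\la^2T^2\lesssim nQ\lesssim n\,T^{2-2\sigma}w^{1-\eps-2\sigma},
\]
which is the required bound for $T$.

\smallskip
\noindent\emph{Proof of \eqref{eq:super}.} Write $\eta=\frac{1-\theta}{2\sigma-\theta}$ with $\theta\in(0,1)$. As $\sigma\ge1$, we have $Q\lesssim T\tau^{1-2\sigma}$ and
\[
\mu^{-1}\min\{1,\mu(1+t)^{-\sigma}\}\le\min\{\bar\mu^{-1},t^{-\sigma}\}\le\bar\mu^{\frac\theta\sigma-1}t^{-\theta}.
\]
One of the two terms on the right of \eqref{eq:basic} is at least $\la\mu T/2$, so
\[
T/n\lesssim\la^{-1}\bar\mu^{\frac\theta\sigma-1}\tau^{1-\theta}+\la^{-2}\tau^{1-2\sigma}.
\]
For $\tau=\bar\mu^{1/\sigma}(\la\bar\mu)^{-1/(2\sigma-\theta)}$ both summands equal $\la^{-1-\eta}\bar\mu^{\frac1\sigma-1-\eta}$.
\end{proof}

\subsection{Summation lemma}
Sets of different dyadic sizes add up almost as if they were disjoint. We need this in both variables. For $X>0$ write $[X]=\lceil\log_2X\rceil$.

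\begin{lem}\label{lem:sum}
Let $1<p,q<\infty$ and $1\le r\le\min\{p,q\}$. Let $(E_i)_i$ be a countable family of measurable subsets of $I\times M$, and let $T_i,X_i>0$. Suppose that the slice of $E_i$ at time $t$ has volume at most $X_i$, and is empty for $t$ outside a set $\Theta_i$ with $|\Theta_i|\le T_i$. Group the indices into \emph{cells} $\mathcal C$ according to the value of $([T_i],[X_i])\in\mathbb Z^2$. Then for all $c_i\ge0$,
\[
\Big\|\sum_ic_i\one_{E_i}\Big\|_{L^p_tL^q_x}^r\lesssim\sum_{\mathcal C}\Big(\sum_{i\in\mathcal C}c_iT_i^{1/p}X_i^{1/q}\Big)^r .
\]
\end{lem}

\begin{proof}
Consider first subsets $F_i$ of a single space, $M$ or $I$, with $|F_i|\le X_i$. Put $z_l=\sum_{[X_i]=l}c_i$. If $g\ge0$ has decreasing rearrangement $g^*$, then $\int_{F_i}g\le\int_0^{2^l}g^*$ for $l=[X_i]$. Taking the supremum over $\|g\|_{L^{q'}}=1$, we find
\[
\Big\|\sum_ic_i\one_{F_i}\Big\|_{L^q}^q\le\Big\|\sum_lz_l\one_{(0,2^l]}\Big\|_{L^q(0,\infty)}^q=\sum_k2^{k-1}\Big(\sum_{l\ge k}z_l\Big)^q\lesssim\sum_l2^lz_l^q .
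\]
The last step is Young's inequality on $\mathbb Z$ with the kernel $2^{-|k|/q}$. Since $r\le q$, it follows that
\begin{equation}\label{eq:one}
\Big\|\sum_ic_i\one_{F_i}\Big\|_{L^q}^r\lesssim\sum_l\Big(\sum_{[X_i]=l}c_iX_i^{1/q}\Big)^r .
\end{equation}
Apply \eqref{eq:one} on $M$ for each $t$, with coefficients $c_i\one_{\Theta_i}(t)$. The triangle inequality in $L^{p/r}(I)$ then gives
\[
\Big\|\sum_ic_i\one_{E_i}\Big\|_{L^p_tL^q_x}^r\lesssim\sum_l\Big\|\sum_{[X_i]=l}c_iX_i^{1/q}\one_{\Theta_i}\Big\|_{L^p(I)}^r .
\]
Now apply \eqref{eq:one} on $I$ to each term, with $p$ and $T_i$ in place of $q$ and $X_i$.
\end{proof}

\section{Proof of main theorems}\label{sec:proof}

\subsection{The estimate at the largest exponent}
All the upper bounds follow from one statement.

\begin{prop}\label{prop:main}
Let $(p,q)$ be subcritical or supercritical, let $s\ge\gamma$, and let $\beta=\min\{\beta_\sigma,p/2\}$. Then \eqref{eq:str} holds under any one of the following conditions:
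\begin{itemize}
\item[(a)] $\alpha\le1$, or $(p,q)$ is supercritical;
\item[(b)] $s>\gamma$;
\item[(c)] every $\nu_j$ equals $0$ or $1$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:exps} we have $2<2\beta\le\min\{p,q\}$. After replacing $\nu_j$ by $|\nu_j|$, monotone convergence lets us assume that there are finitely many $j$, and that $\nu_1\ge\nu_2\ge\dots>0$. We must show that
\[
\|F\|_{L^p_tL^q_x}\lesssim\|\nu\|_{\ell^\beta}^{1/2},\qquad\text{where }F=\Big(\sum_j\nu_j|e^{itP}f_j|^2\Big)^{1/2}.
\]
Below, $n,\la,\mu,w$ range over $2^{\mathbb Z}$.

\smallskip
\noindent\emph{Step 1: decomposition by frequency and mass.}
Put $g_{N,j}=N^s\Pi_Nf_j$. Since $s>0$, the operator $N^s\Pi_N\langle D\rangle^{-s}$ is a contraction. Hence $(g_{N,j})_j$ is a Bessel family in $L^2(M)$ for each $N$. Also $\sum_N\|g_{N,j}\|^2\le\|f_j\|_{H^s}^2=1$.

For fixed $N$, let $y_j=\sum_{i\le j}\|g_{N,i}\|^2$ and
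\[
\mathcal J_{N,n}=\{j:\ n/2<y_j\le n\},\qquad \nu_{N,n}=\max_{j\in\mathcal J_{N,n}}\nu_j,\qquad b_{N,n}=n^{\frac1{2\beta}}\nu_{N,n}^{1/2},
\]
with $\nu_{N,n}=0$ if $\mathcal J_{N,n}$ is empty. The blocks $\mathcal J_{N,n}$ are disjoint and contain every $j$ with $g_{N,j}\ne0$. Moreover $\sum_{j\in\mathcal J_{N,n}}\|g_{N,j}\|^2\le n$.

Let $\psi$ be the non-increasing function on $(0,\infty)$ that equals $\nu_j$ on $(y_{j-1},y_j]$ and vanishes elsewhere. Then $\psi\ge\nu_{N,n}$ on $(n/4,n/2]$, so
\[
\sum_nn\,\nu_{N,n}^\beta\le4\int_0^\infty\psi^\beta=4\sum_j\nu_j^\beta\|g_{N,j}\|^2 .
\]
Summing over $N$ gives
\begin{equation}\label{eq:b}
\sum_{N,n}b_{N,n}^{2\beta}\le4\|\nu\|_{\ell^\beta}^\beta .
\end{equation}

\smallskip
\noindent\emph{Step 2: decomposition into level sets.}
Let $\rho_{N,n}$ and $\Theta_{N,n}(\la,\mu)$ be the density and the set of times that Proposition \ref{prop:level} attaches to $(g_{N,j})_{j\in\mathcal J_{N,n}}$. Put
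\[
E_{N,n}(\la,\mu)=\{(t,x):\ t\in\Theta_{N,n}(\la,\mu),\ \rho_{N,n}(t,x)>\la\}.
\]
The function $\rho_{N,n}$ is continuous. Hence a point at which $\la<\rho_{N,n}\le2\la$ belongs to $E_{N,n}(\la,\mu)$ for some $\mu$. The triangle inequality in $\ell^2$ now gives, almost everywhere,
\begin{equation}\label{eq:F}
\begin{split}
F&\le\sum_{N,n}N^{\frac d2-s}(\nu_{N,n}\,\rho_{N,n})^{1/2}\\
&\le\sqrt2\sum_{N,n}\sum_{\la\le\Lambda}\sum_\mu N^{\frac d2-s}(\la\nu_{N,n})^{1/2}\,\one_{E_{N,n}(\la,\mu)} .
\end{split}
\end{equation}
We replace $\mu$ by a normalized parameter $w$. For fixed $\la$ and $w$, we then record bounds $T_{N,n}$ for $|\Theta_{N,n}|$ and $X_{N,n}$ for the volumes of the slices of $E_{N,n}$. Here $C$ denotes the constant from Proposition \ref{prop:level}.

\emph{Subcritical pairs.} Write $\mu=wn/\la$. Only $w\le1$ contributes, and by \eqref{eq:sub} we may take
\begin{equation}\label{eq:TX1}
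T_{N,n}=C\la^{-\frac1\sigma}w^{\frac{1-\eps}{2\sigma}-1}\cdot N^{-\kappa}n^{\frac1{2\sigma}},\qquad X_{N,n}=2\la^{-1}w\cdot N^{-d}n .
\end{equation}
Define
\[
a(\la,w)=\la^{\frac12-\frac1q-\frac1{\sigma p}}\;w^{\frac1q-\frac{2\sigma-1+\eps}{2\sigma p}}\qquad(\la\le\Lambda,\ w\le1).
\]
The exponent of $\la$ is positive by \eqref{eq:nonsharp}. The exponent of $w$ is positive for small $\eps$, by subcriticality. We fix such an $\eps$.

\emph{Supercritical pairs.} Write $\mu=w$ and $\bar w=\max\{1,w\}$. By \eqref{eq:super} we may take
\begin{equation}\label{eq:TX2}
T_{N,n}=C\la^{-1-\eta}\bar w^{\frac1\sigma-1-\eta}\cdot N^{-\kappa}n,\qquad X_{N,n}=2w\cdot N^{-d}.
\end{equation}
We choose $\eta$ so that
\[
\max\Big\{0,\ \frac pq+\frac1\sigma-1\Big\}<\eta<\min\Big\{\frac1{2\sigma},\ \frac p2-1\Big\}.
\]
This is possible because $p>2$, the pair is supercritical, and \eqref{eq:nonsharp} holds. Define
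\[
a(\la,w)=\la^{\frac12-\frac{1+\eta}p}\;w^{\frac1q}\;\bar w^{\frac1p(\frac1\sigma-1-\eta)}\qquad(\la\le\Lambda).
\]
This decays like a power as $\la\to0$, as $w\to0$ and as $w\to\infty$.

In both cases $\sum_{\la,w}a(\la,w)<\infty$, and \eqref{eq:exps} gives
\begin{equation}\label{eq:size}
N^{\frac d2-s}(\la\nu_{N,n})^{1/2}\,T_{N,n}^{1/p}X_{N,n}^{1/q}\approx a(\la,w)\,N^{\gamma-s}\,b_{N,n}.
\end{equation}

\smallskip
\noindent\emph{Step 3: summation.}
Fix $\la$ and $w$, and group the pairs $(N,n)$ into the cells of Lemma \ref{lem:sum}. We claim that, uniformly in $\la$, $w$ and the cell $\mathcal C$,
\begin{equation}\label{eq:cell}
\sum_{(N,n)\in\mathcal C}N^{\gamma-s}b_{N,n}\lesssim\sup_{(N,n)\in\mathcal C}b_{N,n}.
\end{equation}
The map $(\log N,\log n)\mapsto(\log T_{N,n},\log X_{N,n})$ is affine, and its linear part does not depend on $\la$ or $w$. Its determinant is $\frac d{2\sigma}-\kappa$ for \eqref{eq:TX1}, and $d$ for \eqref{eq:TX2}. The first number equals $1-\alpha$ if $\alpha<1$, and $\frac1{d-1}$ if $\alpha=1$. So under (a) the map is invertible, each cell has $O(1)$ elements, and \eqref{eq:cell} follows.

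If (a) fails, the pair is subcritical, and \eqref{eq:TX1} shows that $N^{-d}n$ is constant on a cell. Different elements of a cell therefore have different $N$ and different $n$. Under (b), we get \eqref{eq:cell} by summing the geometric series $N^{\gamma-s}$. Under (c), each $b_{N,n}$ is $0$ or $n^{1/(2\beta)}$, and we get \eqref{eq:cell} by summing a geometric series in $n$.

Now apply Lemma \ref{lem:sum} with $r=2\beta$ to the sum over $(N,n)$ in \eqref{eq:F}, and use the triangle inequality for the sum over $(\la,w)$. By \eqref{eq:size}, \eqref{eq:cell} and \eqref{eq:b},
\[
\|F\|_{L^p_tL^q_x}\lesssim\sum_{\la,w}a(\la,w)\Big(\sum_{N,n}b_{N,n}^{2\beta}\Big)^{\frac1{2\beta}}\lesssim\|\nu\|_{\ell^\beta}^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:S}, \ref{thm:W} and \ref{thm:E}}
Inequality \eqref{eq:str} becomes weaker as $\beta$ decreases. Hence cases (a) and (b) of Proposition \ref{prop:main} prove Theorem \ref{thm:W}. They also prove Theorem \ref{thm:S}, apart from subcritical pairs with $\alpha>1$ and $s=\gamma$.

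In that remaining case put $\beta=\beta_{d/2}$. We may again take $\nu$ non-negative, non-increasing and finitely supported. Summation by parts and case (c) give
\begin{align*}
\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x}
&\le\sum_L(\nu_L-\nu_{L+1})\Big\|\sum_{j\le L}|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x}\\
&\lesssim\sum_L\nu_L\big(L^{1/\beta}-(L-1)^{1/\beta}\big)\le\|\nu\|_{\ell^{\beta,1}}.
\end{align*}
This is the upper bound in \eqref{eq:lorentz}. If $\beta_0<\beta$, then $\nu_j\le j^{-1/\beta_0}\|\nu\|_{\ell^{\beta_0}}$, so $\|\nu\|_{\ell^{\beta,1}}\lesssim\|\nu\|_{\ell^{\beta_0}}$. This completes the proof of Theorem \ref{thm:S}. The rest of Theorem \ref{thm:E} is proved in Appendix \ref{app}.\qed

\subsection{Comparison with earlier proofs}
There are two arguments in \cite{JXZ}. The first combines \cite{WZZ} with a Cwikel estimate and requires $s>\gamma$. The second also starts from Lemma \ref{lem:disp}. It then uses the Frank--Sabin duality principle, Stein interpolation in Schatten classes, the Hardy--Littlewood--Sobolev inequality, truncated Hilbert transforms, a globalization lemma from \cite{BHLNS}, real and complex interpolation of mixed-norm spaces, and the single-function Strichartz estimates. Here Proposition \ref{prop:level} and Lemma \ref{lem:sum} take the place of all of these.

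The exceptional case is missed in the real interpolation step of \cite{JXZ}. That step needs two pairs $(p,q)$ with the same $s$ and different $\beta$. For $\alpha>1$ there are no such pairs, because
\begin{equation}\label{eq:degenerate}
\frac1{\beta_{d/2}}=1-\frac{2\gamma}d .
\end{equation}
This is the vanishing of the determinant in Step 3. In addition, the interpolation identity for the spaces $L^{p,\infty}_tL^q_x$ invoked in \cite[Section 3]{JXZ} does not hold in general; Gong \cite{Gong1} gives a counterexample.

Several of our ingredients come from earlier work. The closest is Hadama--Toyoshima \cite{HT}, who split $SS^*$ into a near part, estimated in operator norm, and a far part, estimated in Hilbert--Schmidt norm. Inequality \eqref{eq:sub} is a weak relative of their endpoint theorem. They need a splitting time for each pair of levels of a weight, together with a careful choice of spectral scale. One splitting time suffices here, because \eqref{eq:nonsharp} leaves enough room to add the level sets by the triangle inequality.

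Applying $SS^*$ on a set of large values is the Hal\'asz--Montgomery method, used for Strichartz estimates by Bourgain \cite{Bou}. The subdivision of $I$ is from \cite{BGT}, and the pointwise bound by Bessel's inequality is used as in \cite{BHLNS}. Inequality \eqref{eq:one} is a standard fact about dyadic decompositions in Lorentz spaces; compare \cite[Section 5]{KT}. What we add is the grouping by cumulative mass in Step 1 and the summation over cells in Step 3. Together they give $s=\gamma$ and the $\ell^\beta$ norm in one pass.

\appendix
\section{Necessity of the Lorentz norm}\label{app}

Assume the hypotheses of Theorem \ref{thm:E}. Let $(e_j)_{j\ge1}$ be an orthonormal eigenbasis of $L^2(M)$, with $\langle D\rangle e_j=\omega_je_j$ and $\omega_1\le\omega_2\le\cdots$. Weyl's law states that $\omega_j\approx j^{1/d}$; see \cite[Chapter 4]{Sogge}.

The functions $f_j=\omega_j^{-\gamma}e_j$ are orthonormal in $H^\gamma(M)$, and $|e^{itP}f_j|=|f_j|$. Since $M$ has finite volume and $q>2$, H\"older's inequality and \eqref{eq:degenerate} give
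\[
\Big\|\sum_j\nu_j|e^{itP}f_j|^2\Big\|_{L^{p/2}_tL^{q/2}_x}\gtrsim\int_M\sum_j\nu_j|f_j|^2\,dx\approx\sum_j\nu_j\,j^{-2\gamma/d}=\|\nu\|_{\ell^{\beta,1}}.
\]
This is the lower bound in \eqref{eq:lorentz}. Now take $\nu_j=j^{-1/\beta}$ for $j\le L$, and $\nu_j=0$ for $j>L$. Then $\|\nu\|_{\ell^{\beta,1}}\approx\log L$, whereas $\|\nu\|_{\ell^\beta}\approx(\log L)^{1/\beta}$. Since $\beta>1$, letting $L\to\infty$ shows that \eqref{eq:str} fails. This finishes the proof of Theorem \ref{thm:E}.\qed

\begin{example}
On the circle, take $\alpha=2$ and $p=q=8$. This pair is subcritical, with $\gamma=\frac14$ and $\beta_{1/2}=2$. For the system $f_k=(2\pi)^{-1/2}(1+k^2)^{-1/8}e^{ikx}$, inequality \eqref{eq:str} would say that $\sum_k\nu_k(1+k^2)^{-1/4}\lesssim\|\nu\|_{\ell^2}$ for all $\nu\ge0$. This is false, because $\sum_k(1+k^2)^{-1/2}$ diverges.
\end{example}

\end{document}
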